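\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\con}{\mathcal{C}}

\begin{document}

\title{A short proof of estimated transversality for 2-calibrated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Donaldson's construction of symplectic submanifolds \cite{Do96} rests on a quantitative transversality theorem. A nearly holomorphic section of a high power of the pre-quantum line bundle can be perturbed until it is transverse to zero, by an amount which does not depend on the power. Auroux \cite{Au01} extended this to stratifications of jet bundles. Mart\'inez Torres \cite{MT}, building on \cite{IMP,Mo13}, carried Auroux's theorem over to a class of odd dimensional manifolds which includes contact manifolds and 3-manifolds with a taut foliation.

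\begin{definition}
A 2-calibrated manifold $(M^{2n+1},D,\omega)$ is a closed manifold with a hyperplane field $D$ and a closed 2-form $\omega$ whose restriction to $D$ is non-degenerate. It is integral if there is a Hermitian line bundle $L$ with a connection of curvature $-2\pi i\omega$.
\end{definition}

The aim of this paper is to give a short proof of the main theorem of \cite{MT}, in both its intrinsic and its relative form (theorems 7.1 and 7.2 there). We write $E_k=E\otimes L^{\otimes k}$, where $E$ is a fixed Hermitian bundle with connection, and we abbreviate ``approximately holomorphic'' to A.H. Norms refer to the rescaled metric $g_k=kg$. The remaining terms are defined in sections \ref{sec:sections} and \ref{sec:strat}.

\begin{theorem}\label{thm:intrinsic}
Let $(M,D,\omega)$ be an integral 2-calibrated manifold, and let $\mathcal{S}$ be an A.H. sequence of finite Whitney (A) quasi-stratifications of the jet bundles $\mathcal{J}^r_DE_k$. Let $h\in\mathbb{N}$, let $\delta>0$, and let $\tau_k$ be an A.H. sequence of sections of $E_k$. There are constants $\eta>0$ and $k_0$, which depend on $\tau_k$ only through its bounds, and an A.H. sequence $\sigma_k$ such that for $k\geq k_0$:
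\begin{enumerate}
\item $|\nabla^j(\sigma_k-\tau_k)|<\delta$ for $j=0,\dots,r+h$.
\item $j^r_D\sigma_k$ is $\eta$-transverse along $D$ to $\mathcal{S}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:relative}
Let $(M,D)$ be a compact 2-calibrated submanifold of an integral symplectic manifold $(P,\Omega)$, and let $G$ be a $J$-complex distribution extending $D$. Let $h\geq 2$, and let $\mathcal{S}$ be a $C^h$-A.H. sequence of finite Whitney (A) quasi-stratifications of $\mathcal{J}^rE_k\to P$. Given $\delta,R>0$ there are $\eta>0$ and $k_0$ with the following property. For every $C^{r+h}$-A.H.$(R)$ sequence $\tau_k$ there is a sequence $\sigma_k$ such that for $k\geq k_0$:
\begin{enumerate}
\item $\sigma_k-\tau_k$ is $C^{r+h}$-A.H.$(\delta)$.
\item $j^r\sigma_k$ is $\eta$-transverse to $\mathcal{S}$ over $M$, and in fact along $D$ at the points of $M$.
\end{enumerate}
\end{theorem}

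Theorem \ref{thm:intrinsic} is a little stronger than the original, which makes only the derivatives along $D$ of the perturbation small, and whose proof is left to the reader in \cite{MT}. Here both statements come from one argument.

The existing proofs have two hard steps. The local one is a quantitative Sard theorem. It is proved by solving a $\dbar$-equation, approximating by polynomials of degree about $\log(1/\eta)$, and bounding the complexity of algebraic sets. The global one is Donaldson's iteration, in which a net of points is colored and the perturbations are added one color at a time, while the decreasing amount of transversality is tracked. We replace both steps.

\begin{enumerate}
\item Near-critical values are counted by computing the volume of one complex submanifold (proposition \ref{pro:sard}). Each value contributes a definite amount by Lelong's inequality, and integration by parts bounds the total by a power of $\log(1/\eta)$. No polynomials appear. The estimate is good enough to absorb the real direction transverse to $D$ by a union bound. It also applies to non-linear dependence on the parameters, so the strata need not be linearized.
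\item The coefficients of all the perturbations for a stratum are chosen at once and at random. On a small ball transversality fails with probability at most $\eta$ times a power of $\log(1/\eta)$. Up to a negligible error, this event involves only the coefficients within distance $4\log(1/\eta)$. The Lov\'asz local lemma then gives a choice which works on every ball (proposition \ref{pro:global}).
\end{enumerate}

The only results we quote are Lelong's inequality and the local lemma. Both are textbook facts, and they are stated where they are used.

In section \ref{sec:sections} we set up sections and jets. In section \ref{sec:strat} we express estimated transversality as a distance between two sets of covectors, which reduces the handling of Whitney's condition to the triangle inequality. Section \ref{sec:local} contains the local theory and section \ref{sec:main} the main theorem. In appendix \ref{sec:compare} we check that our hypotheses follow from those of \cite{MT}, and that our conclusion implies the one there.

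The closest earlier work is the following.

\begin{enumerate}
\item[(i)] The quantitative Sard theorems of \cite{Do96,Do99} follow ideas of Yomdin \cite{Yo83}. Mohsen's relative version \cite{Mo13}, which is the one quoted in \cite{MT}, uses Vitushkin variations. Auroux \cite{Au02} avoided Yomdin's theory for transversality to zero by allowing affine perturbations. He still approximates by polynomials, encloses the bad parameters in an algebraic hypersurface of controlled degree, and applies the monotonicity formula to that hypersurface. Giroux and Pardon \cite{GP} treat real hypersurfaces in a similar way, using Wongkew's tube estimate. On Riemann surfaces, Hedenmalm and Xie \cite{HX} combine polynomial approximation with the Crofton and Lelong--Jensen formulas. Wherever these papers pass from local to global, they use Donaldson's iteration.
\item[(ii)] Several ideas below are borrowed. The reference sections are Donaldson's. The modified connection on jets, the quasi-stratifications and the induction over strata are Auroux's \cite{Au01,Au02}. Testing surjectivity with unit covectors appears in \cite{Au02,Mo13}, and passing to holomorphic limits in \cite{Mo16}. Counting separated points by Lelong's inequality on a graph is the device by which Gromov bounded the entropy of holomorphic maps \cite{Gr03}. Shiffman and Zelditch \cite{SZ} asked whether the probabilistic method can produce uniformly transverse sections.
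\end{enumerate}

We know of no earlier occurrence of the proof of proposition \ref{pro:sard}, nor of the local lemma in this subject.

\section{Approximately holomorphic sections and their jets}\label{sec:sections}

To treat the two theorems together we work on a manifold $X\supset M$ with distributions $G\subset H$ such that $G_{\mid M}=D$.
\begin{itemize}
\item In the intrinsic case $X=M$ and $G=H=D$. We fix an almost complex structure $J$ on $D$ compatible with $\omega$, and a metric $g$ with $g_{\mid D}=\omega(\cdot,J\cdot)$ and $D^\perp=\ker\omega$.
\item In the relative case $X=P$, $H=TP$, and we write $\omega$ for $\Omega$. The compatible almost complex structure $J$ preserves $G$, and $g=\omega(\cdot,J\cdot)$. Our perturbations are supported near $M$, so we may take $X$ to be compact, with boundary disjoint from $M$.
\end{itemize}

Throughout, $k$ is large and is usually omitted from the notation. Norms and distances on $X$ refer to $g_k$. Transversality only involves points at bounded distance from $M$, so $\partial X$ plays no role. The letters $C,c$ denote positive uniform constants. These may depend on the fixed data and on the bounds in force, but not on $k$, on the points, or on the particular section.

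For a section $\sigma$ of a complex bundle with connection, split the restriction of $\nabla\sigma$ to $H$ as $\partial\sigma+\dbar\sigma$, and extend both terms by zero on $H^\perp$.

\begin{definition}
A section $\sigma$ is $C^q$-A.H.$(R)$ if $|\nabla^j\sigma|\leq R$ for $j\leq q$, and $|\nabla^j\dbar\sigma|\leq Rk^{-1/2}$ for $j\leq q-1$. A sequence is A.H. if for every $q$ it is $C^q$-A.H.$(R_q)$ with $R_q$ independent of $k$.
\end{definition}

\subsection{Pseudo-holomorphic jets}
The jet bundle is
\[V=\bigoplus_{j=0}^r\mathrm{Sym}^j(H^{*1,0})\otimes E_k,\]
with the connection $\nabla$ induced by that of $E_k$ and by projecting the Levi-Civita connection. It is $\mathcal{J}^r_DE_k$ in the intrinsic case and $\mathcal{J}^rE_k$ in the relative one. Let $N$ be its rank. The jet of $\sigma$ is $j^r\sigma=(\sigma_0,\dots,\sigma_r)$, where $\sigma_0=\sigma$ and $\sigma_{j+1}=\mathrm{sym}(\partial\sigma_j)$.

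Let $F_k=-2\pi ik\omega$, and let $u^{0,1}$ denote the $(0,1)$-part of the $H$-component of a vector $u$. Following Auroux, we give $V$ the modified connection
\[(\tilde\nabla_u y)_j=\nabla_uy_j-j\,\mathrm{sym}\big(F_k(u^{0,1},\cdot)\otimes y_{j-1}\big).\]

\begin{lemma}\label{lem:jets}
If $\sigma$ is $C^{r+h}$-A.H.$(R)$ and $u\in H$, then
\begin{equation}\label{eq:jets}
\tilde\nabla_u\, j^r\sigma=(i_u\sigma_1,\dots,i_u\sigma_{r+1})+O(k^{-1/2}),
\end{equation}
and the first $h-1$ derivatives of the error are also $O(k^{-1/2})$. In particular $j^r\sigma$ is $C^h$-A.H.$(CR)$ for $\tilde\nabla$.
\end{lemma}

\begin{proof}
Rescaling a fixed local unitary frame of $H^{1,0}$ gives a $g_k$-unitary frame $e_a$ whose derivatives are $O(k^{-1/2})$. Write $\nabla_a,\nabla_{\bar a}$ for the derivatives along $e_a,\bar e_a$. We work modulo terms whose coefficients are $O(k^{-1/2})$ together with all their derivatives. Then $[\nabla_a,\nabla_b]=0$, and $[\nabla_{\bar b},\nabla_a]$ is the constant $F_k(\bar e_b,e_a)$. So the components of $\sigma_j$ are $\nabla_{a_1}\cdots\nabla_{a_j}\sigma$, which gives the $(1,0)$-part of (\ref{eq:jets}). For the $(0,1)$-part,
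\[\nabla_{\bar b}\nabla_{a_1}\cdots\nabla_{a_j}\sigma=\nabla_{a_1}\cdots\nabla_{a_j}\nabla_{\bar b}\sigma+\sum_{t=1}^jF_k(\bar e_b,e_{a_t})\,\nabla_{a_1}\cdots\widehat{\nabla_{a_t}}\cdots\nabla_{a_j}\sigma.\]
The first term is $O(k^{-1/2})$ with $h-1$ derivatives, and the sum is the term subtracted in $\tilde\nabla$.
\end{proof}

All we use about $\tilde\nabla$ is lemma \ref{lem:jets} and the uniform boundedness of $\tilde\nabla-\nabla$ and its derivatives. Any other connection with these two properties, such as the recursively defined one of \cite{MT}, serves equally well.

\subsection{Reference sections}

\begin{lemma}\label{lem:ref}
There is a uniform $\rho_0>0$, and for every $x$ in a neighborhood of $M$ there are sections $\xi_{x,1},\dots,\xi_{x,N}$ of $E_k$, such that:
\begin{enumerate}
\item $|\nabla^q\xi_{x,I}|+k^{1/2}|\nabla^q\dbar\xi_{x,I}|\leq C_q\,e^{-d(x,\cdot)}$ for all $q\geq0$.
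\item Over $B(x,\rho_0)$ the jets $j^r\xi_{x,I}$ form a frame of $V$ with uniformly bounded inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g_k$-normal coordinates $v$ at $x$, defined for $|v|\leq ck^{1/2}$. Here $v=z$ in the relative case and $v=(z,s)$ in the intrinsic case, where $z$ is a unitary coordinate on $H_x$ and $s$ is real. Let $\varepsilon_j$ be a unitary frame of $E_k$ which is parallel along the rays from $x$. The flat model consists of the Euclidean metric, the constant structure $(H_x,J_x)$ and the connection form
\[\frac{\pi}{2}\sum_a(z_a\,d\bar z_a-\bar z_a\,dz_a).\]
By Taylor's formula in the unscaled coordinates, the actual data differ from the model by terms which, with all their derivatives, are $O(k^{-1/2}(1+|v|)^2)$.

Let $\beta$ be a fixed cut-off function, supported in the ball of radius $c$ and equal to $1$ near $0$. Take the $N$ sections
\[\beta(k^{-1/2}v)\,z^\alpha e^{-\pi|v|^2/2}\,\varepsilon_j,\qquad |\alpha|\leq r.\]
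Without the cut-off they are annihilated by the model $\dbar$. The derivatives of the cut-off are $O(k^{-1/2})$, and the Gaussian absorbs polynomial factors. This proves (1). In the model, $\nabla_z^\gamma(z^\alpha e^{-\pi|v|^2/2})$ takes at the origin the value $\alpha!$ if $\gamma=\alpha$, and $0$ otherwise. Hence (2) holds at $x$, and by (1) it holds on a ball of uniform radius.
\end{proof}

For $w\in\C^N$ we write $w\cdot\xi_x=\sum_Iw_I\xi_{x,I}$.

\section{Estimated transversality and quasi-stratifications}\label{sec:strat}

The total space of $V$ has the metric defined by $g_k$, $\tilde\nabla$ and the Hermitian metric of the fibers. Normal coordinates on $X$ and radially parallel frames give charts for $V$. On each set $V_R=\{|y|\leq R\}$ the metric in these charts is uniformly comparable to the Euclidean one and has uniformly bounded derivatives.

For real covectors $\mu,\nu$ on $V$ put
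\[d(\mu,\nu)=\inf_\gamma\big(\mathrm{length}(\gamma)+|P_\gamma\mu-\nu|\big),\]
where $\gamma$ joins their base points and $P_\gamma$ is Levi-Civita parallel transport. This is a distance. For nearby covectors of bounded norm over $V_R$, it is uniformly comparable to the Euclidean distance in a chart.

\begin{definition}\label{def:trans}
For a submanifold $S\subset V$, let $\con(S)$ be the set of unit covectors at points of $S$ which vanish on $TS$. For a section $\psi$ of $V$, let $\con_D(\psi)$ be the set of unit covectors at the points $\psi(x)$, $x\in M$, which vanish on $d\psi(D_x)$. We say that $\psi$ is $\eta$-transverse along $D$ to $S$ if
\[d\big(\con_D(\psi),\con(S)\big)\geq\eta.\]
It is $\eta$-transverse along $D$ to a family of submanifolds if it is so to each of them.
\end{definition}

Ordinary transversality along $D$ says exactly that the two sets are disjoint. We will use two elementary facts.
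\begin{enumerate}
\item[(T1)] If a unit covector has norm at most $\kappa\leq1/2$ on a subspace, then it is within $2\kappa$ of a unit covector vanishing on that subspace. To see this, project and normalize.
\item[(T2)] Let $\psi,\psi'$ be sections with bounded $C^1$-norm, whose values and first derivatives at $x$ differ by at most $\kappa$. Then each element of $\con_D(\psi)$ over $x$ is within $C\kappa$ of an element of $\con_D(\psi')$ over $x$. This follows from (T1), because the planes $d\psi(D_x)$ and $d\psi'(D_x)$ are $C\kappa$-close in a chart.
\end{enumerate}

Let $p\in V$ and $q\in\mathrm{Sym}^{r+1}(H^{*1,0})\otimes E_k$ lie over the same point. Equation (\ref{eq:jets}) attaches to the $(r+1)$-jet $(p,q)$ the plane
\[\Pi(p,q)=\{u^{\mathrm{hor}}+(i_up_1,\dots,i_up_r,i_uq)\;|\;u\in G\}\subset T_pV.\]
A point $p\in S$ is called \emph{degenerate} if no plane $\Pi(p,q)$ is transverse to $S$. For example, if $r\geq1$ and $S=\{p_0=0\}$, the degenerate points are those where ${p_1}_{\mid G}$ is not onto.

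We write $\partial S=\bar S\setminus S$, and $S_\epsilon$ for the set of points of $S$ at distance at least $\epsilon$ from $\partial S$.

\begin{definition}\label{def:strat}
A $C^h$-A.H. sequence of finite Whitney (A) quasi-stratifications consists, for each $k$, of submanifolds $S^1,\dots,S^A$ of $V$, possibly empty, with $A$ independent of $k$ and with the following properties.
\begin{enumerate}
\item (Boundary) Each point of $\partial S^b$ either lies in a stratum $S^a\subset\partial S^b$ with $a<b$, or is a degenerate point of a stratum $S^a$ with $a<b$.
\item (Local equations) For all $R,\epsilon>0$ there is a uniform $K$ such that, for every $y\in S^a_\epsilon\cap V_R$, the stratum is given in $B(y,1/K)$ by an equation $f=0$, where $f\colon B(y,1/K)\to\C^l$ satisfies:
\begin{enumerate}
\item $|f|_{C^2}\leq K$.
\item Along the fibers, $|\dbar f|\leq Kk^{-1/2}$ and $|\lambda\cdot\partial f|\geq|\lambda|/K$ for all $\lambda\in\C^l$.
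\item $|\dbar(f\circ\psi)|\leq Kk^{-1/2}$ for every local $C^h$-A.H.$(R)$ section $\psi$ of $V$.
\end{enumerate}
\item (Whitney's condition) For all $R,\epsilon,\kappa>0$ there is a uniform $t>0$ with the following property. Let $S^a\subset\partial S^b$ and $y\in S^b$, and let $p\in S^a_\epsilon\cap V_R$ be a point of $S^a$ nearest to $y$, with $d(p,y)<t$. Transport $T_pS^a$ to $y$ along a minimizing geodesic. Then each of its non-zero vectors makes an angle at most $\kappa$ with $T_yS^b$.
\end{enumerate}
The sequence is A.H. if this holds for every $h\geq2$.
\end{definition}

Near the boundary of a stratum, transversality is inherited from the earlier strata.

\begin{lemma}\label{lem:boundary}
Given $R$ and $0<\eta\leq1$, there is $\epsilon>0$ such that the following holds for large $k$. Let $\sigma$ be $C^{r+h}$-A.H.$(R)$, and suppose that $\psi=j^r\sigma$ is $\eta$-transverse along $D$ to $S^1,\dots,S^{b-1}$. Then $\psi$ is $\epsilon$-transverse along $D$ to $S^b\setminus S^b_\epsilon$.
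\end{lemma}

\begin{proof}
All the points below lie in some $V_{R'}$, with $R'$ depending only on $R$. Let $0<\kappa<\eta/3$ be a small constant, to be fixed in case 1. Put $t_0=\kappa$. For $a=1,\dots,A$ choose $t_a\leq t_{a-1}/2$ to be a value of $t$ in Whitney's condition for the data $(R',t_{a-1}/2,\kappa)$. We claim that $\epsilon=t_A$ works. If not, there are $\mu\in\con_D(\psi)$ at $\psi(x)$ and $\nu\in\con(S^b)$ at $y$ with
\[d(\mu,\nu)<t_A,\qquad d(y,\partial S^b)<t_A.\]

\emph{Case 1:} $y$ is within $\kappa$ of a degenerate point $p$ of some $S^a$ with $a<b$.

Then $d(\psi(x),p)\leq2\kappa$. Choose $q$ over the base point of $p$ which is $C\kappa$-close to $\sigma_{r+1}(x)$ in a chart. By (\ref{eq:jets}) the planes $\Pi(p,q)$ and $d\psi(D_x)$ are $C(\kappa+k^{-1/2})$-close. Since $p$ is degenerate, some element of $\con(S^a)$ vanishes on $\Pi(p,q)$. By (T1) it lies within $C(\kappa+k^{-1/2})$ of $\con_D(\psi)$. For $\kappa$ small and $k$ large this is less than $\eta$, a contradiction.

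\emph{Case 2:} there is no such point.

By the boundary condition, some $S^a\subset\partial S^b$ with $a<b$ satisfies $d(y,S^a)<t_a$. Take the least such $a$. A point of $\partial S^a$ is either a degenerate point of an earlier stratum, or lies in a stratum $S^c\subset\partial S^a\subset\partial S^b$ with $c<a$. In both cases its distance from $y$ is at least $t_{a-1}$. So a point $p$ of $\bar S^a$ nearest to $y$ lies in $S^a$, at distance at least $t_{a-1}/2$ from $\partial S^a$. By Whitney's condition, $\nu$ has norm at most $\kappa$ on the transport of $T_pS^a$. Now (T1) gives
\[d(\mu,\con(S^a))\leq t_A+t_a+2\kappa\leq3\kappa<\eta,\]
again a contradiction.
\end{proof}

\section{The local theory}\label{sec:local}

Let $\Delta\subset\C$ be the closed unit disc. We need two classical inequalities.

The first is Lelong's (see \cite{De}, chapter III, section 5). If $Y$ is a closed complex submanifold of dimension $m$ in an open ball of radius $\varrho$ in $\C^q$, and $Y$ contains the center, then
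\begin{equation}\label{eq:lelong}
\int_Y(\ddb|\zeta|^2)^m\geq(2\pi\varrho^2)^m.
\end{equation}

The second is the smooth case of the inequality of Chern, Levine and Nirenberg \cite{CLN}. If $\varphi$ is smooth and plurisubharmonic near $(2\Delta)^m$, then
\begin{equation}\label{eq:cln}
\int_{(\frac32\Delta)^m}(\ddb\varphi)^m\leq C_m\sup_{(2\Delta)^m}|\varphi|^m.
\end{equation}
Indeed, let $\beta\geq 0$ be a cut-off function and let $T=(\ddb\varphi)^j\wedge(\ddb|\zeta|^2)^{m-1-j}$. Integration by parts gives
\[\int\beta\,\ddb\varphi\wedge T=\int\varphi\,\ddb\beta\wedge T\leq C\sup|\varphi|\int_{\mathrm{supp}\,\beta}\ddb|\zeta|^2\wedge T.\]
Applying this $m$ times with nested cut-offs proves (\ref{eq:cln}).

\subsection{Near-critical values}

\begin{proposition}\label{pro:sard}
Let $\Gamma(y,w)$ be holomorphic near $(3\Delta)^d\times(3\Delta)^N$, with $|\Gamma|\leq K$, and let $0<\eta<1/2$. Let $W$ be the set of $w\in\Delta^N$ for which there is $y\in\Delta^d$ such that
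\begin{equation}\label{eq:nearcrit}
|\Gamma|\leq\eta,\qquad|\partial_y\Gamma|\leq\eta,\qquad|\partial_w\Gamma|\geq1/K\qquad\text{at }(y,w).
\end{equation}
Then $\mathrm{vol}(W)\leq C\eta^2\log^{d+1}(1/\eta)$, where $C$ depends only on $d$, $N$ and $K$.
\end{proposition}

\begin{proof}
At a point satisfying (\ref{eq:nearcrit}), some $\partial\Gamma/\partial w_I$ has modulus at least $1/(K\sqrt N)$. We treat each $I$ separately and fix the other coordinates of $w$. By Fubini's theorem we may thus assume $N=1$, after enlarging $K$.

Let $w_1,\dots,w_m\in W$ be at mutual distance at least $2\eta$, and let $y_1,\dots,y_m$ be corresponding points. It suffices to prove that $m\leq C\log^{d+1}(1/\eta)$, because the discs of radius $2\eta$ about a maximal such family cover $W$. Consider the holomorphic maps
\[\Psi_0=\Big(y,\frac{\Gamma}{\eta},\frac{\partial_y\Gamma}{\eta}\Big),\qquad\Psi=\Big(\Psi_0,\frac{w}{\eta}\Big),\]
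and, for $0<\varrho\leq1/2$, the open sets
\[U_j=\{(y,w)\;|\;|\Psi(y,w)-\Psi(y_j,w_j)|<\varrho\}.\]
On $U_j$ we have $|y-y_j|<\varrho$ and $|w-w_j|<\varrho\eta$. So the $U_j$ are disjoint and lie in $(\frac32\Delta)^{d+1}$. By Cauchy's estimates we can fix $\varrho=\varrho(d,K)$ such that $|\partial_w\Gamma|\geq1/(2K)$ on $U_j$. The map $\Psi$ is an embedding, and $U_j$ is relatively compact in its domain. Therefore $\Psi(U_j)$ is a closed submanifold of a ball of radius $\varrho$, passing through the center, and (\ref{eq:lelong}) gives
\[\int_{U_j}(\ddb|\Psi|^2)^{d+1}\geq c.\]

The key point is that on $U_j$ the last component of $\Psi$ can be dropped. There we have $|\partial_y\Gamma|\leq2\eta$, so the identity $d\Gamma=\partial_y\Gamma\,dy+\partial_w\Gamma\,dw$ yields
\[\Big|\frac{dw}{\eta}\Big|\leq2K\Big(\Big|\frac{d\Gamma}{\eta}\Big|+2|dy|\Big)\leq6K|d\Psi_0|\]
on every tangent vector. Hence $\ddb|\Psi|^2\leq C\,\ddb|\Psi_0|^2$ on $U_j$.

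Now put $\varphi=\log(1+|\Psi_0|^2)$. Everywhere we have
\[\ddb\varphi\geq(1+|\Psi_0|^2)^{-2}\,\ddb|\Psi_0|^2\geq0.\]
Since $|\Psi_0|\leq C$ on $U_j$, it follows that $\ddb|\Psi|^2\leq C\,\ddb\varphi$ there. Finally, $0\leq\varphi\leq C\log(1/\eta)$ on $(2\Delta)^{d+1}$. Summing over $j$ and using (\ref{eq:cln}), we get
\[m\leq C\int_{(\frac32\Delta)^{d+1}}(\ddb\varphi)^{d+1}\leq C\log^{d+1}(1/\eta).\qedhere\]
\end{proof}

Next we allow vector values, a real variable, and a small antiholomorphic part.

\begin{corollary}\label{cor:sard}
Let $\Phi(z,s,w)$ be a $\C^l$-valued function on $(4\Delta)^n\times[-1,1]\times(4\Delta)^N$ such that $|\Phi|_{C^2}\leq K$ and $|\lambda\cdot\partial_w\Phi|\geq|\lambda|/K$ for all $\lambda\in\C^l$. Let $0<\eta<1/2$, and let $W$ be the set of $w\in\Delta^N$ for which there are $(z,s)\in\Delta^n\times[-1,1]$ and a unit vector $\lambda\in\C^l$ with
\[|\Phi(z,s,w)|\leq\eta,\qquad|\lambda\cdot\partial_z\Phi(z,s,w)|\leq\eta.\]
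There are $C=C(n,l,N,K)$ and $\kappa=\kappa(n,l,N,K,\eta)>0$ such that, if $|\dbar_{z,w}\Phi|\leq\kappa$, then
\[\mathrm{vol}(W)\leq C\eta\log^{n+l+1}(1/\eta).\]
\end{corollary}

\begin{proof}
We may assume that $\eta$ is small. If $\kappa$ is small enough, each $\Phi(\cdot,s,\cdot)$ is $\eta$-close in $C^1$ to a holomorphic map $\Phi_s$. Otherwise there would be a sequence of counterexamples with $\kappa\to0$. By the Arzel\`a--Ascoli theorem a subsequence would converge in $C^1$, and its limit would be holomorphic, which is absurd.

Choose an $\eta$-dense subset of $[-1,1]$ with at most $3/\eta$ points. Moving $s$ to the nearest of them changes $\Phi$ and $\partial_z\Phi$ by at most $C\eta$. For each $s$ in this subset let
\[\Gamma(y,w)=\lambda\cdot\Phi_s(z,w),\qquad y=(z,\lambda)\in\C^{n+l},\]
so that $\partial_y\Gamma=(\lambda\cdot\partial_z\Phi_s,\Phi_s)$. Every $w\in W$ satisfies (\ref{eq:nearcrit}) for one of these functions, with $C\eta$ in place of $\eta$ and a larger constant in place of $K$. Now add up the at most $3/\eta$ bounds given by proposition \ref{pro:sard}.
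\end{proof}

\subsection{Perturbations at one point}
Fix a quasi-stratification as in definition \ref{def:strat}, with $h\geq2$, and let $S$ be one of its strata.

\begin{lemma}\label{lem:local}
Given $R,\epsilon>0$ there are $\rho,C>0$ such that the following holds for every small $\eta>0$ and every $k\geq k_0(\eta)$. Let $x\in M$, let $U=M\cap B(x,\rho/2)$, and let $\tau$ be $C^{r+h}$-A.H.$(R)$. Then the set of $w\in(\rho\Delta)^N$ for which
\[\psi_w=j^r(\tau+w\cdot\xi_x),\]
restricted to $U$, is not $\eta$-transverse along $D$ to $S_\epsilon$ has volume at most $C\eta\log^{n+N+1}(1/\eta)$.
\end{lemma}

\begin{proof}
Call such a $w$ bad. Take normal coordinates $(z,s)\in\C^n\times\R$ for $(M,g_k)$ at $x$, with $D_x=\C^n$. On the unit ball, $(D,J)$ differs from $(\C^n,i)$ by $O(k^{-1/2})$. For large $k$, the set $U$ lies in $\{|(z,s)|\leq\rho\}$.

By lemmas \ref{lem:jets} and \ref{lem:ref}, the sections $\psi_w$ with $w\in\Delta^N$ are $C^h$-A.H. with a uniform bound. So the map $(z,s,w)\mapsto\psi_w(z,s)$, which is complex affine in $w$, has uniformly bounded $C^2$-norm. Let $K$ be the constant in the local equations, for $\epsilon$ and for a bound large enough to cover these sections and the points at distance at most $1$ from them. Choose $\rho$ so small that the image of
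\[\mathcal{Q}=(4\rho\Delta)^n\times[-\rho,\rho]\times(4\rho\Delta)^N\]
has diameter less than $1/(4K)$ and lies over $B(x,\rho_0)$. Let $\eta<1/(4K)$.

If some $w$ is bad, there is a point $y\in S_\epsilon$ within $\eta$ of this image. The $\eta$-neighborhood of the image then lies in $B(y,1/K)$. Let $f$ be the equation of $S$ in that ball, and define on $\mathcal{Q}$
\[\Phi(z,s,w)=f(\psi_w(z,s)).\]
By (2a) in definition \ref{def:strat}, $|\Phi|_{C^2}\leq C$. By (2b) and (2c), $|\dbar_{z,w}\Phi|\leq Ck^{-1/2}$. By (2b) and lemma \ref{lem:ref}(2), $|\lambda\cdot\partial_w\Phi|\geq c|\lambda|$; in particular $l\leq N$.

Let $w$ be bad. Then there are $\mu\in\con_D(\psi_w)$ at some $\psi_w(z,s)$, and $\nu\in\con(S)$ at some $p$, with $d(\mu,\nu)<\eta$. Since $f(p)=0$ we have $|\Phi(z,s,w)|\leq C\eta$. Moreover $\nu=\mathrm{Re}(\lambda\cdot df_p)$ for some $\lambda$ with $c\leq|\lambda|\leq C$. As $df$ is Lipschitz, the covector $\mathrm{Re}(\lambda\cdot df)$ at $\psi_w(z,s)$ is within $C\eta$ of $\mu$. Thus $\mathrm{Re}(\lambda\cdot d\Phi)$ has norm at most $C\eta$ on $D$. Up to $O(k^{-1/2})$ we have $D=\C^n$, and $d\Phi$ is complex linear on $\C^n$. So for $k\geq\eta^{-2}$,
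\[|\lambda\cdot\partial_z\Phi(z,s,w)|\leq C\eta.\]
We normalize $\lambda$, rescale the variables by $\rho$, and apply corollary \ref{cor:sard}. Its hypothesis on $\dbar\Phi$ holds once $k\geq k_0(\eta)$.
\end{proof}

\section{The main theorem}\label{sec:main}

The following statement covers the intrinsic and the relative case.

\begin{theorem}\label{thm:main}
Let $h\geq2$, let $S^1,\dots,S^A$ be as in definition \ref{def:strat}, and let $R,\delta>0$. There are $\eta>0$ and $k_0$ such that, for every $k\geq k_0$ and every $C^{r+h}$-A.H.$(R)$ section $\tau$ of $E_k$, there is a section $\chi$ with the following properties:
\begin{enumerate}
\item $\chi$ is $C^{r+h}$-A.H.$(\delta)$, and it is $C^q$-A.H. with a uniform bound for every $q$.
\item $j^r(\tau+\chi)$ is $\eta$-transverse along $D$ to $S^1,\dots,S^A$.
\end{enumerate}
\end{theorem}

We use the symmetric form of the Lov\'asz local lemma (\cite{EL}; see \cite{AS}, chapter 5). Consider finitely many events, each of probability at most $p$. Suppose that each one is mutually independent of the family formed by all the others, with at most $m$ exceptions. If $e\,p\,(m+1)\leq1$, then with positive probability none of the events occurs.

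\begin{proposition}\label{pro:global}
Let $S$ be one of the strata and let $\epsilon>0$. Then theorem \ref{thm:main} holds with the single submanifold $S_\epsilon$ in place of $S^1,\dots,S^A$.
\end{proposition}

\begin{proof}
We may assume $\delta\leq1$. Let $\rho$ be given by lemma \ref{lem:local} for $R+1$ and $\epsilon$.

\emph{Step 1:} The random perturbation.

Let $\{x_i\}$ be a maximal subset of $M$ whose points are at mutual distance at least $\rho/2$. The sets $U_i=M\cap B(x_i,\rho/2)$ cover $M$. By comparing volumes in $M$, a ball of radius $T\geq1$ in $X$ contains at most $CT^{2n+1}$ of the $x_i$. Hence $\sum_ie^{-d(x_i,\cdot)/2}\leq C$ on $X$. By lemma \ref{lem:ref}, if all the $w_i$ lie in $(\theta\Delta)^N$, then
\[\chi=\sum_iw_i\cdot\xi_{x_i}\]
and all its partial sums are $C^q$-A.H.$(C_q\theta)$ for every $q$. Fix $0<\theta\leq\rho$ with $C_{r+h}\theta\leq\delta$, so that (1) holds. Let the $w_i$ be independent and uniformly distributed in $(\theta\Delta)^N$.

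\emph{Step 2:} The bad events.

Let $\eta$ be small and put $T=4\log(1/\eta)$. The constants below do not depend on $\eta$. Let $\chi_i$ be the sum of the terms of $\chi$ with $d(x_j,x_i)\leq T$. Then
\begin{equation}\label{eq:tail}
|\chi-\chi_i|_{C^{r+1}(U_i)}\leq Ce^{-T/2}=C\eta^2.
\end{equation}
Let $\mathcal{B}_i$ be the event that $j^r(\tau+\chi_i)$, restricted to $U_i$, is not $\eta$-transverse along $D$ to $S_\epsilon$. By (T2) it is an open set of parameters. Fix all the $w_j$ with $j\neq i$, and apply lemma \ref{lem:local} to the section $\tau+\chi_i-w_i\cdot\xi_{x_i}$. Integrating over these $w_j$ we obtain, for $k\geq k_0(\eta)$,
\[\mathrm{Prob}(\mathcal{B}_i)\leq C\eta\log^{n+N+1}(1/\eta).\]

\emph{Step 3:} Avoiding all of them.

The event $\mathcal{B}_i$ depends only on the $w_j$ with $d(x_j,x_i)\leq T$. It is therefore mutually independent of the family of events $\mathcal{B}_j$ with $d(x_j,x_i)>2T$, and this leaves at most $C\log^{2n+1}(1/\eta)$ exceptions. Since
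\[\eta\log^{3n+N+2}(1/\eta)\longrightarrow0\qquad\text{as }\eta\to0,\]
we can fix $\eta$, independently of $k$ and $\tau$, so that the local lemma applies for all $k\geq k_0(\eta)$. Choose parameters for which no $\mathcal{B}_i$ occurs. By (\ref{eq:tail}) and (T2), $j^r(\tau+\chi)$ is $(\eta-C\eta^2)$-transverse along $D$ to $S_\epsilon$ over every $U_i$. For small $\eta$ this amount is at least $\eta/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We may assume $\delta\leq1$. We add one perturbation for each stratum, each of them $C^{r+h}$-A.H.$(\delta/A)$. All the sections which occur are then $C^{r+h}$-A.H.$(R+1)$.

Suppose that we have reached a section $\sigma$ whose jet is $\eta_{b-1}$-transverse along $D$ to $S^1,\dots,S^{b-1}$, where $\eta_0=1$. By (T2) there is $0<\delta_b\leq\delta/A$ such that any $C^{r+h}$-A.H.$(\delta_b)$ perturbation of $\sigma$ retains $\eta_{b-1}/2$-transversality to these strata. Let $\epsilon$ be given by lemma \ref{lem:boundary} for $R+1$ and $\eta_{b-1}/2$. Proposition \ref{pro:global} provides such a perturbation whose jet is $\eta'$-transverse along $D$ to $S^b_\epsilon$, for a uniform $\eta'>0$. By lemma \ref{lem:boundary} this jet is also $\epsilon$-transverse along $D$ to the rest of $S^b$. So we can take
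\[\eta_b=\min(\eta_{b-1}/2,\;\epsilon,\;\eta').\]
All these constants are uniform, and the process ends after $A$ steps.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:intrinsic} and \ref{thm:relative}]
Apply theorem \ref{thm:main} to each $\tau_k$, with $\delta/2$ in place of $\delta$, and put $\sigma_k=\tau_k+\chi$. In the intrinsic case replace $h$ by $\max(h,2)$. The sequence $\sigma_k$ is then A.H., because $\tau_k$ and $\chi$ both have uniform bounds of every order. In the relative case, transversality along $D$ implies transversality over $M$, because $D\subset TM$ (see lemma \ref{lem:angles}).
\end{proof}

\begin{remark}
The dependence of $\eta$ on the bounds of $\tau_k$ is implicit in \cite{Au01,MT}, and it cannot be dropped. In the intrinsic case take $r=0$, $E$ trivial of rank one, and $S$ the zero section. Divide by a reference section $\xi_x$ and restrict to $\{s=0\}$. The subsequential limits of A.H. perturbations of size $\delta$ are then holomorphic functions on $\C^n$ bounded by $\delta e^{\pi|z|^2/2}$. These have a finite $\eta$-net $p_1,\dots,p_m$ in the $C^1$-norm of the unit ball. Choose distinct points $z_1,\dots,z_m$ in that ball, and a polynomial $p$ with the same 1-jet as $-p_j$ at $z_j$ for each $j$. The sequence $p\,\xi_x$ is A.H., and no A.H. perturbation of it of size $\delta$ is $C\eta$-transverse for all large $k$.
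\end{remark}

\appendix

\section{Comparison with the original definitions}\label{sec:compare}

\subsection{The hypotheses}
Consider a quasi-stratification in the sense of \cite{MT}, definitions 4.6 and 6.2. We check that it satisfies definition \ref{def:strat}.

Number the strata compatibly with their order, starting with the zero stratum $Z=\{p_0=0\}$ if it is present. In \cite{MT} the boundary of a stratum consists of earlier strata, together with points of $Z$ outside the holonomic transverse subset $\Theta_Z$. The planes $\Pi(p,q)$ are the tangent planes along $G$ of the local representations used to define $\Theta_Z$. So these points are degenerate, whether $\Theta_Z$ is formed along $H$ or along $G$. This gives the boundary condition. Like \cite{Au01}, we allow such points on any stratum.

Condition (4) of definition 4.6 in \cite{MT} gives our Whitney condition, since a minimizing geodesic to a nearest point is normal to the stratum.

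Conditions (1) to (3) there provide local equations $f$ with the following properties. The restriction of $df_1\wedge\dots\wedge df_l$ to the fibers is bounded below. The restriction of $f$ to each fiber is $C^h$-A.H. So are the functions $f\circ\psi$ and $df_\psi(\vartheta)$, for all $C^h$-A.H. local sections $\psi,\vartheta$ of $V$. This contains (2c), and it gives (2b) for large $k$, because the norm of the wedge product is the product of the singular values. For (2a), use the coordinates
\[(x',w)\longmapsto\sum_Iw_I\,j^r\xi_{x,I}(x')\]
on $V$. The derivatives of $f$ of order at most two in $w$ are bounded by the condition on the fibers, those in $x'$ by the condition on $f\circ\psi$, and the mixed ones by the condition on $df_\psi(\vartheta)$.

\subsection{The conclusion}
In \cite{MT} transversality is measured by the minimum angle $\angle_{\mathrm m}$. For transverse subspaces $U,W$ of a Euclidean space, this is the least angle between non-zero vectors of $U$ and of $W$ which are orthogonal to $U\cap W$. Its sine is the least non-zero singular value of the projection of $U$ to the quotient by $W$. Let $Q$ be either $D$ or $TM$, and let $\hat Q\subset TV$ be its preimage.

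\begin{lemma}\label{lem:angles}
Let $\psi$ be $\eta$-transverse along $D$ to $S$, with $\eta\leq1$. Let $x\in M$, and suppose that $\psi(x)$ is joined to $p\in S$ by a geodesic of length at most $\eta/4$. Let $T$ be the parallel transport of $T_pS$ along it. Then $d\psi(Q_x)$ and $T\cap\hat Q$ are transverse in $\hat Q$, with minimum angle at least $\eta/4$.
\end{lemma}

\begin{proof}
A unit covector vanishing on $T$ is within $\eta/4$ of $\con(S)$. By (T1) its norm on $d\psi(D_x)$ is at least $\eta/4$, since otherwise it would be within $\eta/2$ of $\con_D(\psi)$. So the projection $d\psi(Q_x)\to T_{\psi(x)}V/T$ is onto, and it has a right inverse of norm at most $4/\eta$. The natural map $\hat Q/(T\cap\hat Q)\to T_{\psi(x)}V/T$ is therefore an isomorphism, and it does not increase norms. Hence $d\psi(Q_x)\to\hat Q/(T\cap\hat Q)$ also has a right inverse of norm at most $4/\eta$.
\end{proof}

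Put $\eta_a=\bar\eta_a=2^{-a-2}\eta$. By lemma \ref{lem:angles}, a section which is $\eta$-transverse to the strata in our sense is $(\eta_a,\bar\eta_a)$-transverse to each $S^a$ in the sense of \cite{MT}, definition 4.5, both along $D$ and over $M$.

Definition 4.7 there imposes one more condition, which concerns only the constants. Each $y\in S^b$ with $d(y,\partial S^b)<\bar\eta_b$ must be joined, for some stratum $S^a$ preceding $S^b$, to a point of $S^a_{\bar\eta_a}$ by a normal geodesic of length at most $\eta_a$. Among the strata preceding $S^b$, take the first one with $d(y,S^a)<\eta_a$. Its boundary is covered by earlier such strata, so $d(y,\partial S^a)\geq2\eta_a$. A nearest point of $\bar S^a$ to $y$ therefore lies in $S^a_{\bar\eta_a}$, and a minimizing geodesic from it to $y$ is as required.

\begin{thebibliography}{CLN69}

\bibitem[AS]{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, 4th edition, Wiley, 2016.

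\bibitem[Au01]{Au01} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001. arXiv:math/0010052.

\bibitem[Au02]{Au02} D. Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. 1 (2002). arXiv:math/0204286.

\bibitem[CLN]{CLN} S. S. Chern, H. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in Global analysis (papers in honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem[Do96]{Do96} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[Do99]{Do99} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999), 205--236.

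\bibitem[EL]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and finite sets, North-Holland, 1975, 609--627.

\bibitem[GP]{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017). arXiv:1411.6176.

\bibitem[Gr03]{Gr03} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. 49 (2003), 217--235.

\bibitem[HX]{HX} H. Hedenmalm and S.-Y. Xie, \emph{Uniform Green packing and quantitative transversality on compact Riemann surfaces}, arXiv:2610.14990.

\bibitem[IMP]{IMP} A. Ibort, D. Mart\'inez Torres and F. Presas, \emph{On the construction of contact submanifolds with prescribed topology}, J. Differential Geom. 56 (2000), 235--283.

\bibitem[MT]{MT} D. Mart\'inez Torres, \emph{The geometry of 2-calibrated manifolds}, arXiv:math/0406529.

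\bibitem[Mo13]{Mo13} J.-P. Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.

\bibitem[Mo16]{Mo16} J.-P. Mohsen, \emph{Limit holomorphic sections and Donaldson's construction of symplectic submanifolds}, arXiv:1610.06111.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds: an addendum}, arXiv:math/0212181.

\bibitem[Yo83]{Yo83} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
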